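\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Var{{\rm Var}}
\def\Ent{{\rm Ent}}
\def\ep{\varepsilon}
\def\Cd{C_{\rm def}}
\def\U{{\mathcal U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Log-Sobolev Constants and CLT]{LOGARITHMIC SOBOLEV CONSTANTS \\
IN THE CENTRAL LIMIT THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Courtade and Wang conjectured that the logarithmic Sobolev constants of normalized
sums of i.i.d. isotropic random vectors, if finite, tend to the Gaussian value 1,
and they suggested the rate $1/n$. We find the limit in general. It is the larger of
two numbers, one given by the entropies of the Esscher transforms of a single summand,
the other by defective logarithmic Sobolev inequalities. This yields necessary and
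sufficient conditions for the conjectured convergence. For several wide classes of
distributions only the first number matters, and the error bounds are dimension-free.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
Let $X_1,X_2,\dots$ be independent copies of a centered random vector $X$ in $\R^d$
with distribution $\mu$ and covariance matrix $I_d$, and put
$$
S_n = X_1 + \dots + X_n, \qquad Z_n = \frac{S_n}{\sqrt n}.
$$
The logarithmic Sobolev constant $C(X) = C(\mu)$ is the least $C$ such that
\begin{equation}
\Ent_\mu(f^2) \leq 2C \int |\nabla f|^2\,d\mu \tag{1.1}
\end{equation}
for all $f$ in the class $C_b^\infty$ of smooth functions which are bounded together with all
their derivatives. Here $\Ent(\xi) = \E\,\xi\log\xi - \E\xi\,\log \E\xi$.
One always has $C(X) \geq 1$, with equality for a standard normal vector $Z$
(Gross \cite{G}). So the sequence
$$
C_n = C(Z_n)
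$$
measures the distance from $Z_n$ to normality, in a way that is very sensitive to the tails.

Johnson \cite{J} proved that the analogous Poincar\'e constants on the line converge to 1.
Courtade and Wang \cite{C-W} showed that
\begin{equation}
C_1 \geq C_2 \geq C_3 \geq \dots \tag{1.2}
\end{equation}
They conjectured that $C_n \to 1$ whenever $C(X) < \infty$, and proposed
$C_n = 1 + O(1/n)$ as the rate. They also report that convergence can be derived from
regularity assumptions on the near-extremal functions in (1.1).

To describe what actually happens, consider the log-Laplace transform
$K(t) = \log \E\,e^{\ip tX}$ and the Esscher transforms, or shifted distributions,
$$
d\mu_t(x) = e^{\ip tx - K(t)}\,d\mu(x), \qquad t \in \R^d.
$$
Writing $D$ for the relative entropy, define
\begin{equation}
\kappa = \kappa(X) = \sup_{t \neq 0} \frac{2D(\mu_t||\mu)}{|t|^2}
= \sup_{t \neq 0} \frac{2\,(\ip t{K'(t)} - K(t))}{|t|^2}. \tag{1.3}
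\end{equation}
This is the best constant in (1.1) for exponential functions, familiar from Herbst's
argument. It is the same for all $Z_n$, so $C_n \geq \kappa$.
This elementary remark already shows that the conjecture needs a restriction, since
$\kappa > 1$ as soon as some third moment of $X$ is non-zero.
The substantial question is how to bound $C_n$ from above, and thereby to find
the limit and the distributions for which it equals 1.

The answer involves one more quantity. Let $\Cd(X)$ be the infimum of all $\alpha \geq 0$
for which the defective inequality
\begin{equation}
\Ent_\mu(f^2) \leq 2\alpha \int |\nabla f|^2\,d\mu + B \int f^2\,d\mu,
\qquad f \in C_b^\infty, \tag{1.4}
\end{equation}
holds with some finite $B$, however large, and put
$$
\tau = \inf_{n \geq 1}\, \Cd(Z_n).
$$
For example, $\tau = 0$ for the uniform distribution on a bounded Lipschitz domain.

\vskip4mm
{\bf Theorem 1.1.} {\sl If $C(X) < \infty$, then
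$$
\lim_{n \to \infty} C_n = \max(\kappa,\tau).
$$
If $\tau < \kappa$, then moreover $C_n = \kappa + O(1/n)$.}

\vskip4mm
The case of the limit 1 is conveniently expressed through the function
$$
A(t) = \frac12\,|t|^2 - K(t).
$$

\vskip2mm
{\bf Corollary 1.2.} {\sl Let $C(X) < \infty$. Then $C_n \to 1$ if and only if

\vskip2mm
$a)$ $A(r\theta)/r$ is non-decreasing in $r > 0$ for every unit vector $\theta$, and

$b)$ $\tau \leq 1$.}

\vskip4mm
Condition $a)$ is strictly stronger than the strict sub-Gaussianity $A \geq 0$, which
plays the central role in the limit theorems for R\'enyi divergences, cf. \cite{B-G}.
Under the regularity hypotheses that usually accompany (1.1), the number $\tau$
drops out, and the error can be estimated independently of the dimension.

\vskip4mm
{\bf Theorem 1.3.} {\sl If $C^* = \sup_t C(\mu_t)$ is finite, then, for all $n \geq 1$,
$$
\kappa \leq C_n \leq \kappa + \frac{4C^*}{n+1}.
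$$
}

The hypothesis holds for bounded perturbations of strongly log-concave densities,
by the Bakry--\'Emery and Holley--Stroock theorems (cf. \cite{Ba-G-L}).
It also holds for Gaussian convolutions of compactly supported measures, by \cite{C-C-N}.
The order $1/n$ is exact already for an asymmetric mixture of two normal laws.
If the shifted distributions are not controlled uniformly, we have the following.

\vskip4mm
{\bf Theorem 1.4.} {\sl Let $C = C(X)$ be finite.

\vskip2mm
$1)$ If $X$ has a log-concave density, then
$$
0 \leq C_n - \kappa \leq 80\,C\, n^{-1/3}.
$$

$2)$ If $X$ has a positive density $e^{-V}$, and $V(x) - \frac{\lambda}{2}\,|x|^2$ is
concave for some $\lambda > 0$, then
$$
0 \leq C_n - \kappa \leq 80\,C\,\Big(\frac{1 + \lambda C}{n}\Big)^{1/3}.
$$

$3)$ With no further assumption, for $Z$ independent of $Z_n$ and any $\delta > 0$,
$$
0 \leq C\big(Z_n + \sqrt\delta\, Z\big) - \kappa - \delta \leq
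80\,C\,\max\Big\{n^{-1/3}, \Big(\frac{C}{n\delta}\Big)^{1/2}\Big\}.
$$
}

Thus, for log-concave densities and for potentials with Lipschitz gradient,
the conjecture is true exactly under condition $a)$. We do not claim that the exponent
$1/3$ is optimal. By part 3), a Gaussian noise of variance $\delta_n \to 0$ with
$n\delta_n \to \infty$ always makes the limit equal to $\kappa$. Without such a noise,
condition $b)$ cannot be omitted, and there is no general rate.

\vskip4mm
{\bf Theorem 1.5.} {\sl Each of the following occurs for some bounded, symmetric, unimodal
random variable $X$ with variance one, $C(X) < \infty$ and $\kappa = 1$:

\vskip2mm
$1)$ $C_n = M$ for all $n$, where $M \geq 2$ is any given number;

$2)$ $C_n \to 1$, but $C_n \geq 1 + \ep_n$ for all $n$, where $\ep_n \downarrow 0$
is any given positive sequence.}

\vskip4mm
Our starting point is an idea of Bobkov and G\"otze \cite{B-G}. To bound the density
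of $Z_n$ at a distant point, they apply an Esscher transform adapted to that point.
The transform respects convolutions, and its cost is expressed through $A$.
We adapt the transform to a test function instead. The summands are exposed one at a time,
as in the martingale method of Lu and Yau \cite{L-Y}, and each of them is compared with $\mu_h$,
where $h$ is the current conditional mean of $\nabla \log f^2$. These random shifts
form a martingale, and the errors of all $n$ comparisons are controlled by its
quadratic variation.

The number $\kappa$ is also the best constant in the Polyak--\L ojasiewicz inequality
$2K^* \leq \kappa\,|\nabla K^*|^2$ for the Legendre transform $K^*$ of $K$.
Chewi and Stromme \cite{C-S} proved that this type of constant gives the asymptotics of
(1.1) for densities proportional to $e^{-nV}$, with a fixed regular potential $V$.
The law of $S_n/n$ has such a form, with $V = K^*$, only in the rough sense of large deviations.
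Their theorem suggests the value $\kappa$, but it does not apply here, as Theorem 1.5 confirms.

Sections 2--3 deal with a single distribution, and Section 4 with convolutions.
The upper bounds are proved in Sections 5--7. Lower bounds and examples occupy Sections 8--10.

\vskip2mm
{\sl Contents}

\vskip2mm
1. Introduction

2. Entropy of shifted distributions. A triangle inequality

3. Logarithmic Sobolev constants of shifted distributions

4. Convolutions and random shifts

5. Proof of Theorems 1.1 and 1.3

6. Transport bounds for shifted distributions

7. Proof of Theorem 1.4

8. Optimality of the rate

9. Examples and comparison with strict sub-Gaussianity

10. Densities with steep steps. Proof of Theorem 1.5

\section{{\bf Entropy of Shifted Distributions. A Triangle Inequality}}

\noindent
From now on, $C = C(X)$ is finite. We use the following standard facts, cf.
\cite[Chapter 5]{Ba-G-L}. One has $C(aX) = a^2 C(X)$, and $C(X+Y) \leq C(X) + C(Y)$
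for independent summands. The inequality (1.1) implies the Poincar\'e inequality
$\Var_\mu(f) \leq C \int |\nabla f|^2 d\mu$ and Herbst's bound
\begin{equation}
0 \leq K(t) \leq \frac C2\,|t|^2. \tag{2.1}
\end{equation}

Call a smooth function $u$ on $\R^d$ admissible if each of its derivatives of positive order
is bounded. With such a function we associate the probability measure $\rho$ proportional to
$e^u \mu$, and the quantities
\begin{equation}
I = \int |\nabla u|^2\,d\rho, \qquad h = \int \nabla u\,d\rho, \qquad
v = \int |\nabla u - h|^2\,d\rho. \tag{2.2}
\end{equation}
Thus $I = |h|^2 + v$. The inequalities (1.1) and (1.4) are equivalent to
\begin{equation}
2D(\rho||\mu) \leq C I \qquad {\rm and} \qquad 2D(\rho||\mu) \leq \alpha I + 2B, \tag{2.3}
\end{equation}
respectively. Here one may take all admissible $u$, or only the bounded ones.
Indeed, in one direction use $u = \log(f^2 + \ep)$ with $\ep \to 0$. In the other,
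use $f^2 = \exp\{R\tanh(u/R)\}$ with $R \to \infty$, where (2.1) provides dominated convergence.

The choice $u(x) = \ip tx$ gives $\kappa \leq C$, and letting $t \to 0$ in (1.3)
gives $\kappa \geq 1$. The log-Laplace transform of $Z_n$ is $nK(t/\sqrt n)$. Hence
\begin{equation}
\kappa(Z_n) = \kappa, \qquad 1 \leq \kappa \leq C_n \leq C. \tag{2.4}
\end{equation}

We need two identities. If $\rho$ has mean $m$, then, by the definition of $\mu_t$,
\begin{equation}
D(\rho||\mu) = D(\rho||\mu_t) + \ip tm - K(t). \tag{2.5}
\end{equation}
Also, for $r > 0$,
\begin{equation}
\frac{d}{dr}\,\frac{K(rt)}{r} = \frac{D(\mu_{rt}||\mu)}{r^2}. \tag{2.6}
\end{equation}

The next statement is a form of the weak triangle inequality for R\'enyi divergences
(cf. e.g. \cite{M}), specialized to the Esscher family.

\vskip4mm
{\bf Proposition 2.1.} {\sl For every $\rho$ as above and all $t \in \R^d$,
$$
\sqrt{2D(\rho||\mu)} \leq \sqrt\kappa\,|t| + \sqrt{2D(\rho||\mu_t)}.
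$$
}

{\bf Proof.} Let $r > 1$. By (2.5) at the point $rt$, we have
$D(\rho||\mu) \geq r\ip tm - K(rt)$. Subtracting this from (2.5) multiplied by $r$, we get
$$
(r-1)\,D(\rho||\mu) \leq r D(\rho||\mu_t) + K(rt) - rK(t).
$$
By (2.6) and (1.3), $K(rt) - rK(t) \leq \frac12\, r(r-1)\,\kappa\,|t|^2$. Therefore
$$
2D(\rho||\mu) \leq \frac{r}{r-1}\cdot 2D(\rho||\mu_t) + r\kappa\,|t|^2.
$$
The infimum over $r > 1$ gives the claim.
\qed

\section{{\bf Logarithmic Sobolev Constants of Shifted Distributions}}

\noindent
The stability of (1.1) under log-Lipschitz changes of measure goes back to Aida and Shigekawa
\cite{A-S}. We need a locally uniform version for a possibly singular $\mu$, so
we include a proof.

\vskip4mm
{\bf Proposition 3.1.} {\sl For every $R > 0$, we have $\sup_{|t| \leq R} C(\mu_t) < \infty$.}

\vskip4mm
{\bf Proof.} The covariance matrix plays no role here, so we may rescale and assume $C = 1$.
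Fix $t = |t|\theta$ with $|\theta| = 1$ and $|t| \leq R$.

{\sl Step 1: a defective inequality.} Let $\rho$ be proportional to $e^w \mu_t$ with $w$ admissible.
Denote its mean by $m$, and put $J = \int |\nabla w|^2 d\rho$. By (2.3) with $u = w + \ip tx$,
$$
\sqrt{2D(\rho||\mu)} \leq \sqrt J + R.
$$
Using (2.5) at the point $m$ together with (2.1), we have $|m|^2 \leq 2D(\rho||\mu)$.
Using (2.5) at the point $t$, we then get
$$
2D(\rho||\mu_t) \leq \big(\sqrt{2D(\rho||\mu)} + R\big)^2 \leq 2J + 8R^2.
$$
Equivalently,
\begin{equation}
\Ent_{\mu_t}(f^2) \leq 4\int |\nabla f|^2\,d\mu_t + 4R^2 \int f^2\,d\mu_t,
\qquad f \in C_b^\infty. \tag{3.1}
\end{equation}

{\sl Step 2: a Poincar\'e inequality.} Let $f \in C_b^\infty$ have median zero under $\mu_t$,
with $\int f^2 d\mu_t = 1$. We show that ${\mathcal E} = \int |\nabla f|^2 d\mu_t$
is bounded from below by a positive function of $R$. We may assume that ${\mathcal E} \leq 1$.

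Put $L = e^{5 + 4R^2}$. From (3.1) and $s \log s \geq -1$ it follows that
$\int_{|f| > L} f^2 d\mu_t \leq \frac12$. Hence
$\mu_t\{|f| \geq \frac12\} \geq 1/(4L^2)$. Changing the sign of $f$ if necessary,
we find that both sets $\{f \geq \frac12\}$ and $\{f \leq 0\}$ have $\mu_t$-measure
at least $1/(8L^2)$. By Cauchy's inequality and (2.1), $\mu_t(E)^2 \leq e^{2R^2}\mu(E)$
for all Borel sets $E$. So both sets have $\mu$-measure at least
$$
\delta = e^{-2R^2}/(64\,L^4).
$$

Put $p = \delta^2/40$ and define $r > 0$ by $e^{-r^2/2} = p$.
Then $\mu\{\ip\theta x < -r\} \leq p$, by (2.1). Take a smooth function
$\psi:\R \to [0,1]$ which equals 0 on $(-\infty,0]$ and 1 on $[\frac12,\infty)$,
with $|\psi'| \leq 3$. Consider
$$
G(x) = \psi(f(x))\ \psi\big(\ip\theta x + r + \tfrac12\big).
$$
We have $\mu\{G = 0\} \geq \delta$ and $\mu\{G = 1\} \geq \delta - p$.
Where the second factor is non-zero, $d\mu/d\mu_t \leq e^{R^2/2 + R(r+1)}$.
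Hence the Poincar\'e inequality for $\mu$ gives
$$
\delta(\delta - p) \leq \Var_\mu(G) \leq 18\,e^{R^2/2 + R(r+1)}\,{\mathcal E} + 18p.
$$
Since $\delta(\delta - p) - 18p \geq \delta^2/2$, this is the required bound.
Thus $\mu_t$ satisfies a Poincar\'e inequality with a constant depending on $R$ only.

Finally, apply (3.1) and Step 2 to the right-hand side of Rothaus' inequality \cite{R}
$$
\Ent(f^2) \leq \Ent\big((f - \E f)^2\big) + 2\,\Var(f),
$$
which is valid on any probability space.
\qed

\section{{\bf Convolutions and Random Shifts}}

\noindent
The quantity $v$ in (2.2) vanishes for linear $u$, that is, for shifted distributions.
Suppose that $|h|$ and $\sqrt v$ enter an entropy bound with different coefficients.
We show that only the coefficient of $|h|$ survives in the central limit theorem.

For $0 < \lambda \leq \infty$, let $\U_\lambda$ be the class of all $u \in C_b^\infty$
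whose Hessian satisfies $u'' \geq -\lambda I_d$. In particular, $\U_\infty = C_b^\infty$.

\vskip4mm
{\bf Proposition 4.1.} {\sl Let $a,b \geq 0$. Suppose that, in the notation $(2.2)$,
\begin{equation}
\sqrt{2D(\rho||\mu)} \leq a\,|h| + b\sqrt v \qquad {\sl for \ all} \ u \in \U_\lambda. \tag{4.1}
\end{equation}
Then, for all $n \geq 1$ and $U \in \U_\lambda$,
\begin{equation}
2\,\Ent\big(e^{U(S_n)}\big) \leq
n\Big(a^2 + \frac{4b^2}{n+1}\Big)\,\E\,|\nabla U(S_n)|^2\,e^{U(S_n)}. \tag{4.2}
\end{equation}
For $\lambda = \infty$, this means that $C_n \leq a^2 + 4b^2/(n+1)$.}

\vskip4mm
{\bf Proof.} Assume that $\E\,e^{U(S_n)} = 1$. Let $\widetilde\P$ be the probability
measure with density $e^{U(S_n)}$ with respect to $\P$, and let $\widetilde\E$ denote
the corresponding expectation. Put $S_0 = 0$ and
$$
U_k(x) = \log \E\,e^{U(x + S_n - S_k)}, \qquad 0 \leq k \leq n.
$$
The Hessian of $U_k$ is a weighted average of Hessians of $U$ plus a covariance matrix.
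Hence $U_k \in \U_\lambda$. Moreover,
\begin{equation}
e^{U_{k-1}(s)} = \int e^{U_k(s + x)}\,d\mu(x). \tag{4.3}
\end{equation}
Under $\widetilde\P$, the conditional law of $X_k$ given $X_1,\dots,X_{k-1}$ is
$$
d\rho_k(x) = \exp\big\{U_k(S_{k-1} + x) - U_{k-1}(S_{k-1})\big\}\,d\mu(x).
$$

Put $D_k = \widetilde\E\,D(\rho_k||\mu) = \widetilde\E\,[U_k(S_k) - U_{k-1}(S_{k-1})]$.
These numbers add up to $\widetilde\E\,U(S_n) = \Ent(e^{U(S_n)})$.
They are also non-decreasing in $k$. Indeed, by convexity of relative entropy,
$D_{k+1}$ can only decrease if $X_1$ is removed from the conditioning.
The resulting quantity equals $D_k$, because $X_1,\dots,X_n$ are exchangeable under $\widetilde\P$.
Thus, by Chebyshev's sum inequality,
\begin{equation}
\Ent\big(e^{U(S_n)}\big) = \sum_{k=1}^n D_k \leq \frac{1}{n+1} \sum_{k=1}^n 2k D_k. \tag{4.4}
\end{equation}

Differentiating (4.3), we see that the random vectors $H_k = \nabla U_k(S_k)$ form a martingale
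under $\widetilde\P$. Put
$$
I_k = \widetilde\E\,|H_k|^2, \qquad v_k = \widetilde\E\,|H_k - H_{k-1}|^2 = I_k - I_{k-1}.
$$
Apply (4.1) to $u(x) = U_k(S_{k-1} + x)$. For this function, $\rho = \rho_k$ and $h = H_{k-1}$,
while $v$ is the conditional expectation of $|H_k - H_{k-1}|^2$. By the triangle
inequality in $L^2(\widetilde\P)$,
\begin{equation}
2D_k \leq \big(a\sqrt{I_{k-1}} + b\sqrt{v_k}\big)^2. \tag{4.5}
\end{equation}
We bound the mixed term by
$$
2ab\sqrt{I_{k-1} v_k} \leq \frac{k+1}{2}\,a^2 v_k + \frac{2}{k+1}\,b^2 I_{k-1}.
$$
After multiplication by $2k$, this gives
\begin{align*}
4k D_k & \leq a^2\big[2k I_{k-1} + k(k+1) v_k\big] + 4b^2\big[I_{k-1} + k v_k\big] \\
& = a^2\big[k(k+1) I_k - (k-1)k\, I_{k-1}\big] + 4b^2\big[k I_k - (k-1) I_{k-1}\big].
\end{align*}
Both brackets telescope, so
$$
\sum_{k=1}^n 4kD_k \leq \big(a^2 n(n+1) + 4b^2 n\big)\, I_n.
$$
Since $I_n$ is the expectation on the right of (4.2), the claim follows from (4.4).
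\qed

\section{{\bf Proof of Theorems 1.1 and 1.3}}

\noindent
The measure $\rho$ in (2.2) is proportional to $e^{u(x) - \ip hx}\mu_h$.
The logarithmic Sobolev inequality for $\mu_h$ therefore gives
$2D(\rho||\mu_h) \leq C(\mu_h)\,v$. By Proposition 2.1 with $t = h$,
\begin{equation}
\sqrt{2D(\rho||\mu)} \leq \sqrt\kappa\,|h| + \sqrt{C(\mu_h)\,v}. \tag{5.1}
\end{equation}

\vskip2mm
{\bf Proof of Theorem 1.3.} The lower bound is (2.4). By (5.1), Proposition 4.1
applies with $\lambda = \infty$, $a^2 = \kappa$ and $b^2 = C^*$.
\qed

\vskip4mm
{\bf Proof of Theorem 1.1.} We have $C_n \geq \kappa$ and $C_n \geq \Cd(Z_n) \geq \tau$.
Both assertions of the theorem will follow once we show that
\begin{equation}
C_n \leq \alpha + O(1/n) \qquad {\rm whenever} \ \ \alpha \geq \kappa \ \ {\rm and} \ \ \alpha > \tau.
\tag{5.2}
\end{equation}

First suppose that $\alpha \geq \kappa$ and $\alpha > \Cd(X)$. Then there exist
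$\alpha' < \alpha$ and $B > 0$ such that, for all admissible $u$,
$$
2D(\rho||\mu) \leq \alpha'\,(|h|^2 + v) + 2B.
$$
Put $R^2 = 2B/(\alpha - \alpha')$. If $|h| \geq R$, the right-hand side
does not exceed $\alpha\,(|h|^2 + v)$. If $|h| \leq R$, we use (5.1).
In both cases (4.1) holds with
$$
a^2 = \alpha, \qquad b^2 = \max\Big\{\alpha,\ \sup_{|t| \leq R} C(\mu_t)\Big\},
$$
and $b$ is finite by Proposition 3.1. Hence $C_n \leq \alpha + 4b^2/(n+1)$.

In general, choose $m$ with $\Cd(Z_m) < \alpha$, and apply the above to $Z_m$ in place of $X$.
By (2.4), this does not change $\kappa$. We obtain $C_{mk} \leq \alpha + 4b^2/(k+1)$ for all $k \geq 1$,
with some finite $b$. By (1.2) with $k = \lfloor n/m \rfloor$, it follows that
$C_n \leq \alpha + 4b^2 m/n$ for all $n \geq m$. This proves (5.2).
\qed

\vskip4mm
{\bf Proof of Corollary 1.2.} By (2.6), for $|\theta| = 1$,
$$
\frac{d}{dr}\,\frac{A(r\theta)}{r} = \frac12 - \frac{D(\mu_{r\theta}||\mu)}{r^2}.
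$$
So condition $a)$ says that $\kappa \leq 1$, which by (2.4) means $\kappa = 1$.
Now apply Theorem~1.1.
\qed

\section{{\bf Transport Bounds for Shifted Distributions}}

\noindent
When $C^*$ is infinite or unknown, we estimate $D(\rho||\mu_h)$ by means of the quadratic
Kantorovich distance $W_2$. Two theorems of Otto and Villani \cite{O-V} will be used
(see also \cite{Bo-G-L}). First, (1.1) implies
\begin{equation}
W_2(\rho,\mu)^2 \leq 2C\,D(\rho||\mu). \tag{6.1}
\end{equation}
Second, let $\nu$ be a sub-Gaussian probability measure with a log-concave density,
and let $\rho$ be proportional to $e^w \nu$ with $w$ admissible. Then
\begin{equation}
D(\rho||\nu) \leq W_2(\rho,\nu)\,\Big(\int |\nabla w|^2\,d\rho\Big)^{1/2}. \tag{6.2}
\end{equation}
No smoothness of $\mu$ or $\nu$ is needed, since one may convolve them with
a normal law of vanishing variance.

In the notation (2.2), put $W = W_2(\rho,\mu_h)$. By (6.1) and (2.3),
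\begin{equation}
W \leq W_2(\rho,\mu) + W_2(\mu_h,\mu) \leq C\sqrt I + C\,|h| \leq 2C\sqrt I. \tag{6.3}
\end{equation}

\vskip2mm
{\bf Lemma 6.1.} {\sl If $u \in \U_\lambda$ with $\lambda < \infty$, then
$$
D(\rho||\mu_h) \leq W\sqrt v + \frac\lambda2\,W^2.
$$
If $\mu$ has a log-concave density, then $D(\rho||\mu_h) \leq W\sqrt v$ for all $u \in \U_\infty$.}

\vskip4mm
{\bf Proof.} The second claim is (6.2) for $\nu = \mu_h$. For the first one, assume that
$\int e^u d\mu = 1$, and let $(\xi,\eta)$ be an optimal coupling of $\rho$ and $\mu_h$.
Taking expectations in
$$
u(\eta) \geq u(\xi) + \ip{\nabla u(\xi)}{\eta - \xi} - \frac\lambda2\,|\eta - \xi|^2
$$
and writing $\nabla u = h + (\nabla u - h)$, we get
$$
\E\,u(\eta) \geq D(\rho||\mu) + \ip h{\E\eta - \E\xi} - W\sqrt v - \frac\lambda2\,W^2.
$$
On the other hand, $D(\mu_h||\rho) \geq 0$ means that $\E\,u(\eta) \leq \ip h{\E\eta} - K(h)$.
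Hence
$$
D(\rho||\mu) - \ip h{\E\xi} + K(h) \leq W\sqrt v + \frac\lambda2\,W^2.
$$
By (2.5), the left-hand side equals $D(\rho||\mu_h)$.
\qed

\vskip4mm
The lower bound on $u''$ can be produced by an additional summand.
Let us say that a random vector is $\lambda$-regular if it has a positive density $q$
such that $q(x)\,e^{\lambda |x|^2/2}$ is log-convex.

\vskip4mm
{\bf Proposition 6.2.} {\sl Let $0 < \ep \leq 1$ and $\lambda = \ep^2/C$. If $Y$ is
$\lambda$-regular and independent of $S_n$, then
\begin{equation}
C(S_n + Y) \leq C(Y) + n\,(\kappa + 15\,\ep C) + 64\,C\ep^{-2}. \tag{6.4}
\end{equation}
If $\mu$ has a log-concave density, $(6.4)$ also holds with $Y = 0$.}

\vskip4mm
{\bf Proof.} Let $u \in \U_\lambda$. By Lemma 6.1 and (6.3),
\begin{align*}
\sqrt{2D(\rho||\mu_h)} & \leq 2\sqrt C\,(Iv)^{1/4} + 2\ep\sqrt{CI} \\
& \leq \sqrt C\,\big(3\ep\sqrt I + \ep^{-1}\sqrt v\big)
\leq \sqrt C\,\big(3\ep\,|h| + 4\ep^{-1}\sqrt v\big).
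\end{align*}
By Proposition 2.1, the hypothesis (4.1) holds with $a = \sqrt\kappa + 3\ep\sqrt C$ and
$b = 4\sqrt C/\ep$. Since $\kappa \leq C$, we have $a^2 \leq \kappa + 15\,\ep C$.
So the constant in (4.2) is at most
$$
\Gamma = n\,(\kappa + 15\,\ep C) + 64\,C\ep^{-2}.
$$
In the log-concave case this argument applies to all $u \in \U_\infty$, which proves the last claim.

In the general case, given $U \in C_b^\infty$, put $\bar U(x) = \log \E\,e^{U(x+Y)}$. If $q$ is the
density of $Y$, then
$$
e^{\bar U(x) + \lambda|x|^2/2} = \int e^{U(y)}\,q(y - x)\,e^{\lambda|x|^2/2}\,dy.
$$
A mixture of log-convex functions is log-convex, by H\"older's inequality.
Hence $\bar U \in \U_\lambda$. Now write
$$
\Ent\big(e^{U(S_n+Y)}\big) = \E\,\Ent\big(e^{U(S_n+Y)}\,\big|\,S_n\big) + \Ent\big(e^{\bar U(S_n)}\big).
$$
Apply the logarithmic Sobolev inequality for $Y$ to the first term, and (4.2) to the second.
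By Cauchy's inequality,
$|\nabla \bar U(x)|^2 e^{\bar U(x)} \leq \E\,|\nabla U(x+Y)|^2 e^{U(x+Y)}$.
This gives $C(S_n + Y) \leq C(Y) + \Gamma$.
\qed

\section{{\bf Proof of Theorem 1.4}}

\noindent
The lower bounds follow from (2.4) and from the equality
$\kappa(Z_n + \sqrt\delta\,Z) = \kappa + \delta$, which is immediate from (1.3).

In each of the three parts, write the claimed upper bound as $80\,C\ep$.
If $\ep \geq 1$, it follows from the subadditivity of the logarithmic Sobolev constant.
So let $\ep < 1$. In all cases $\ep^3 \geq 1/n$, so that
\begin{equation}
64\,C\ep^{-2} \leq 64\,n\ep C. \tag{7.1}
\end{equation}

For part 1), apply (6.4) with $Y = 0$. For part 3), apply it with $Y = \sqrt{n\delta}\,Z$.
This vector is $\frac{1}{n\delta}$-regular with $\frac{1}{n\delta} \leq \ep^2/C$,
and $C(Y) = n\delta$. In both cases it remains to use (7.1) and divide by $n$.

In part 2), the vector $X$ is $\lambda$-regular. Up to a constant factor, the density of $S_m$ is
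$$
\int_{y_1 + \dots + y_m = 0}\ \prod_{j=1}^m e^{-V(y_j + x/m)}\,dy.
$$
After multiplication by $e^{\lambda|x|^2/(2m)}$, the integrand becomes log-convex in $x$.
The integral is finite almost everywhere, hence everywhere by convexity.
Thus $S_m$ is $\frac\lambda m$-regular.

Take $m = \lceil \lambda C/\ep^2 \rceil$. Then $\lambda/m \leq \ep^2/C$ and
$m \leq (1 + \lambda C)/\ep^2 = n\ep < n$. Apply (6.4) to $S_{n-m}$ and $Y = S_n - S_{n-m}$.
Since $C(Y) \leq mC \leq n\ep C$, we obtain from (7.1) that
$$
nC_n \leq n\ep C + n\,(\kappa + 15\,\ep C) + 64\,n\ep C = n\,(\kappa + 80\,\ep C).
$$
\qed

\section{{\bf Optimality of the Rate}}

\noindent
In this section $d = 1$. Exponential test functions can be improved by a quadratic factor
if the corresponding shifted distribution is skewed.

\vskip4mm
{\bf Proposition 8.1.} {\sl Suppose that the supremum in $(1.3)$ is attained at a point
$t_0 \neq 0$ with $K'''(t_0) \neq 0$. Then $C_n \geq \kappa + c/n$ for all $n$, with some $c > 0$.}

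\vskip4mm
{\bf Proof.} Let $\nu$ be the law of $Z_n$. Put $g = t_0\sqrt n$ and $w = x - \sqrt n\,K'(t_0)$,
and write $\E_g$ for the expectation under the shifted distribution $\nu_g$. Then
$$
\log \frac{d\nu_g}{d\nu} = gw + \frac12\,\kappa g^2.
$$
Since the Esscher transform commutes with convolution, $w$ is distributed under $\nu_g$
as a centered normalized sum of $n$ independent variables with law $\mu_{t_0}$. In particular,
$$
\E_g w = 0, \qquad g\,\E_g w^3 = t_0K'''(t_0),
$$
while $\E_g w^2$, $\E_g w^4$ and $g\,\E_g w^5$ are bounded in $n$.

Let $f = G\,(d\nu_g/d\nu)^{1/2}$ with $G = 1 + \ep w^2$ and $|\ep| \leq 1$.
By (2.1) and a cut-off argument, this function may be used in (1.1) for $\nu$. We have
\begin{align*}
2\,\Ent_\nu(f^2) & = 2\,\Ent_{\nu_g}(G^2) + \E_g\,G^2\,(2gw + \kappa g^2), \\
4\int f'^2\,d\nu & = \E_g\,(gG + 2G')^2.
\end{align*}
Dropping the non-negative term $\Ent_{\nu_g}(G^2)$, we get
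\begin{align*}
2\,\Ent_\nu(f^2) - 4\kappa \int f'^2\,d\nu
& \geq 2g\,\E_g\,(wG^2 - 2\kappa\,GG') - 4\kappa\,\E_g\,G'^2 \\
& \geq 4\ep\,t_0K'''(t_0) - B\ep^2,
\end{align*}
where $B$ does not depend on $n$ or $\ep$. For a suitable fixed $\ep$, the last expression
is a positive constant. Since $\int f'^2 d\nu = O(n)$, the claim follows.
\qed

\vskip4mm
{\bf Example 8.2.} Let $X$ be the standardized version of $\xi + Z$, where $\xi$ is a Bernoulli
variable with parameter $p \in (0,1)$, $p \neq \frac12$, independent of $Z$.
We claim that $\kappa > 1$ and that $C_n - \kappa$ is exactly of order $1/n$.

The upper bound is given by Theorem 1.3. For the lower bound we may ignore the normalization
and work with $\xi + Z$. Then
$$
K''(t) = 1 + r(1-r), \qquad r = \frac{pe^t}{1 - p + pe^t}.
$$
The ratio in (1.3) equals
\begin{equation}
k(t) = \int_0^1 2s\,K''(st)\,ds. \tag{8.1}
\end{equation}
Here $k'(0) \neq 0$ and $k(\pm\infty) = 1 < k(0)$. Hence $k$ attains its maximum at some
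$t_0 \neq 0$, and this maximum exceeds the variance $k(0)$.
Since $tk'(t) = 2(K''(t) - k(t))$, we have $K''(t_0) = k(t_0) < \max K''$.
But $K'''$ vanishes only at the point of maximum of $K''$. So Proposition 8.1 applies.

\section{{\bf Examples and Comparison with Strict Sub-Gaussianity}}

\noindent
Condition $a)$ of Corollary 1.2 implies $A \geq 0$, because $A(r\theta)/r \to 0$ as $r \to 0$.
Since $A(t) = -\frac16\,\E\ip tX^3 + O(|t|^4)$, all third moments must then vanish.

In dimension one, $a)$ implies more. If $X$ is not normal, the analytic function $A$ cannot
vanish on an interval, so it is bounded away from zero outside every neighbourhood of the origin.
This is the separation property of \cite{B-G}. By \cite[Corollary 1.3]{B-G}, the convergence
$C_n \to 1$ on the line therefore implies the central limit theorem in the R\'enyi divergence
of infinite order, provided that this divergence is finite for some $n$. The converse is false.

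\vskip4mm
{\bf Example 9.1.} By \cite[Example 14.3]{B-G}, for small $c > 0$ there is a random variable $X$ with
$$
\E\,e^{tX} = (1 - c\sin^4 t)\,e^{t^2/2}.
$$
It is symmetric and strictly sub-Gaussian, and it satisfies the central limit theorem in the R\'enyi
divergence of infinite order. Its density with respect to the normal law is a trigonometric polynomial
close to 1, so $C^* < \infty$. The function $A$ is periodic and not identically zero, so $a)$ fails.
Thus $C_n \to \kappa > 1$.

\vskip4mm
{\bf Example 9.2.} Suppose that $d = 1$ and
$$
\E\,e^{tX} = e^{\gamma t^2/2}\,\prod_j\,(1 + c_j t^2), \qquad \gamma,\,c_j \geq 0,
$$
as in the class studied by Newman \cite{N}. Termwise differentiation gives
$K''(t) \leq K''(0) = 1$, so $\kappa = 1$ by (8.1). This covers Gaussian convolutions of the
symmetric Bernoulli law. For them, Theorem 1.3 gives $C_n = 1 + O(1/n)$.

For a spherically invariant $X$, the number $\kappa$ is that of a single coordinate.
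For the uniform distributions on a ball and on a sphere ($d \geq 2$), the Laplace transform of
a coordinate has the above form, by the product formula for Bessel functions.
Both measures satisfy (1.1), as well as a Sobolev inequality
$\|f\|_q^2 \leq B\,(\|f\|_2^2 + \|\nabla f\|_2^2)$ with some $q > 2$.
Any such inequality forces $\tau = 0$, since Jensen's inequality gives
$\Ent(f^2) \leq \frac{q}{q-2}\,\log \|f\|_q^2$ when $\|f\|_2 = 1$.
By Theorem 1.1, again $C_n = 1 + O(1/n)$.

\section{{\bf Densities with Steep Steps. Proof of Theorem 1.5}}

\noindent
We modify the uniform distribution near the endpoints of its support.

\vskip4mm
{\bf Proposition 10.1.} {\sl Let $M_1 \geq M_2 \geq \dots \geq 1$ and $\delta_k > 0$.
There is a bounded, symmetric, unimodal random variable $X$ with variance one and $\kappa = 1$
such that
$$
C(X) \leq \max(2,M_1), \qquad \Cd(X) \leq \lim_{k \to \infty} M_k, \qquad
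C_k \geq M_k - \delta_k \quad (k \geq 1).
$$
}

{\bf Proof.} {\sl Construction.} Take a small $y_1 > 0$ and put $y_{k+1} = y_k/(4k)$. Let
$$
q_k(y) = h_k \exp\Big\{h_k y - \frac12\,M_k h_k^2\Big\}.
$$
The numbers $h_k \geq 1$ are chosen successively, so large that
$q_1(1) \leq \frac{1}{10}$, $q_{k+1}(1) \leq q_k(0)$, and
\begin{equation}
\frac{M_k h_k^2 - 2h_k y_k}{\big(h_k + 4\,(4k)^{k/2}/y_k\big)^2} \geq M_k - \delta_k. \tag{10.1}
\end{equation}
Given $b \in [1,2]$, define $q = q_k$ on $(y_{k+1},y_k]$ and $q = \beta$ on $(y_1,b]$.
Let $X$ have the density
$$
p(x) = q(b - |x|), \qquad |x| < b,
$$
where the constant $\beta$ is determined by the total mass. By construction,
\begin{equation}
q \leq q_k \quad {\rm on} \ (0,y_k]. \tag{10.2}
\end{equation}

The variance of $X$ is continuous in $b$. It tends to $b^2/3$ as $y_1 \to 0$, uniformly in $b$
and in the choice of the $h_k$. Hence we may choose $b$ so that $\Var(X) = 1$.
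Then $b \to \sqrt3$ and $\beta \to 1/\sqrt{12}$ as $y_1 \to 0$. For small $y_1$ we therefore have
$b - y_1 \geq 1$ and $2\pi\beta^2 \geq \frac12$, and $p$ is non-increasing on $[0,b)$.

\vskip2mm
{\sl The value of $\kappa$.} For $|t| \geq 4$, we have $tK'(t) - K(t) \leq 2|t| \leq t^2/2$.
For $|t| \leq 4$, use
\begin{equation}
\frac{1 - K''(t)}{t^2} = -\int_0^1 (1-s)\,K^{(4)}(st)\,ds. \tag{10.3}
\end{equation}
The uniform law on $[-\sqrt3,\sqrt3]$ has the log-Laplace transform
$\sum_{j \geq 1} \log(1 + \frac{3t^2}{\pi^2 j^2})$. For this law, (10.3) is continuous and strictly positive,
with the value $\frac35$ at zero. As $y_1 \to 0$, the law of $X$ converges weakly to the uniform law,
with supports in $[-2,2]$. So $K^{(4)}$ converges uniformly on $[-4,4]$.
Thus, for small $y_1$, we have $K'' \leq 1$ on $[-4,4]$, and $\kappa = 1$ by (8.1).

\vskip2mm
{\sl Lower bound for $C_k$.} Fix $k$ and write $h = h_k$, $y = y_k$, $c = q_k(0)$.
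The variables $Y_i = b - X_i$ are positive and have density $q$ on $(0,b]$.
Their sum $T = Y_1 + \dots + Y_k$ has a compactly supported density, and $C(T) = kC_k$.
We test (1.1) for $T$ on the Lipschitz function
$$
f(s) = e^{-hs/2}\,(1 - s/y)^+, \qquad s \geq 0.
$$
By (10.2), $\P\{T < y\} \leq (q_k(y)/h)^k$. Hence, by Jensen's inequality,
$$
2\,\Ent\big(f(T)^2\big) \geq 2\,\E f(T)^2\ \log\frac{1}{\P\{T < y\}}
\geq k\,(M_k h^2 - 2hy)\ \E f(T)^2.
$$
The function $e^{-hs}q(s)$ does not exceed $c$ on $(0,y]$, and it equals $c$ on
$(\frac{y}{4k},\frac{y}{2k}]$. Therefore
$$
\E\,e^{-hT}\,1_{\{T < y\}} \leq (cy)^k, \qquad
\E f(T)^2 \geq \frac14\,\Big(\frac{cy}{4k}\Big)^k.
$$
Since $2|f'(s)| \leq hf(s) + \frac2y\,e^{-hs/2}\,1_{\{s < y\}}$ almost everywhere, it follows that
$$
4\,\E f'(T)^2 \leq \big(h + 4\,(4k)^{k/2}/y\big)^2\ \E f(T)^2.
$$
By (10.1), $C_k \geq M_k - \delta_k$.

\vskip2mm
{\sl Upper bounds.} For $s = 0$ or $s \geq 2$, let $\nu^{(s)}$ be the law with density
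$$
p_s(x) = \frac{p(x)\,e^{-s|x|}}{N_s}, \qquad N_s = \E\,e^{-s|X|} \leq 1.
$$
It is the image of the standard normal law under an odd, increasing, locally Lipschitz map.
Let $\ell(x)$ denote the derivative of this map at the preimage of $x \in (0,b)$, defined almost everywhere.
By Gross' inequality, $C(\nu^{(s)}) \leq {\rm ess\,sup}\ \ell^2$.

Put $F = \nu^{(s)}([x,b))$, and define $z$ by $\P\{Z \geq z\} = F$. Then $\ell(x) = \varphi(z)/p_s(x)$,
where $\varphi$ is the standard normal density. By Jensen's inequality,
$$
\varphi(z) = F\ \E\,(Z\,|\,Z \geq z) \leq F\sqrt{2\log(1/F)},
$$
and the last expression increases in $F \in (0,e^{-1/2}]$. Consequently, for $H > 0$,
\begin{equation}
F \leq \frac{p_s(x)}{H} \leq e^{-1/2} \quad \Longrightarrow \quad
\ell(x)^2 \leq \frac{2}{H^2}\,\log\frac{H}{p_s(x)}. \tag{10.4}
\end{equation}
For $s \geq 2$ we have $N_s \geq 2\beta\,(1 - e^{-s})/s$, so that $p_s/s \leq e^{-1/2}$ everywhere.

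If $b - x \in (y_{k+1},y_k]$, the hypothesis of (10.4) holds with $H = s + h_k$, by (10.2).
(For $s = 0$, recall that $p(x) \leq \frac{1}{10}$ there.) Since $p_s(x) \geq e^{-2s} q_k(0)$, we get
\begin{equation}
\ell(x)^2 \leq \frac{M_k h_k^2 + 4s + 2\log(1 + s/h_k)}{(s + h_k)^2}
\leq \frac{M_k h_k^2 + 6s}{(s + h_k)^2}. \tag{10.5}
\end{equation}

Now let $b - x > y_1$. For $s = 0$, we have $\ell(x)^2 \leq 1/(2\pi\beta^2) \leq 2$.
Together with (10.5), this proves $C(X) \leq \max(2,M_1)$.
For $s \geq 2$, the monotonicity of $p$ allows us to take $H = s$ in (10.4), which gives
$\ell(x)^2 \leq (4s + 2\log(s/\beta))/s^2$. This tends to zero as $s \to \infty$.
The bound (10.5) also tends to zero for each fixed $k$, and it never exceeds $M_k + 6/s$. Hence
$$
\limsup_{s \to \infty}\, C(\nu^{(s)}) \leq \lim_{k \to \infty} M_k.
$$

Finally, the measure $\rho$ in (2.2) is proportional to $e^{u + s|x|}\,\nu^{(s)}$. Therefore
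$$
2D(\rho||\mu) \leq 2D(\rho||\nu^{(s)}) + 2\log\frac{1}{N_s}
\leq C(\nu^{(s)})\,\big(\sqrt I + s\big)^2 + 2\log\frac{1}{N_s}.
$$
Since $(\sqrt I + s)^2 \leq (1 + \ep) I + (1 + 1/\ep)s^2$ for every $\ep > 0$, we conclude that
$\Cd(X) \leq C(\nu^{(s)})$ for all $s \geq 2$. Letting $s \to \infty$ completes the proof.
\qed

\vskip4mm
{\bf Proof of Theorem 1.5.} For part 1), take $M_k = M$ and $\delta_k = 1/k$. By (1.2),
$M \geq C_n \geq C_k \geq M - 1/k$ for all $k \geq n$. Hence $C_n = M$.

For part 2), take $M_k = 1 + 2\ep_k$ and $\delta_k = \ep_k$. Then $C_n \geq 1 + \ep_n$.
Since $\kappa = 1$ and $\tau \leq \Cd(X) \leq 1$, Theorem 1.1 gives $C_n \to 1$.
\qed

\begin{thebibliography}{99}
\itemsep=3pt

\bibitem{A-S}
Aida, S.; Shigekawa, I. Logarithmic Sobolev inequalities and spectral gaps: perturbation theory.
J. Funct. Anal. 126 (1994), no. 2, 448--475.

\bibitem{Ba-G-L}
Bakry, D.; Gentil, I.; Ledoux, M. Analysis and geometry of Markov diffusion operators.
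Grundlehren Math. Wiss. 348, Springer, Cham, 2014.

\bibitem{Bo-G-L}
Bobkov, S. G.; Gentil, I.; Ledoux, M. Hypercontractivity of Hamilton--Jacobi equations.
J. Math. Pures Appl. 80 (2001), no. 7, 669--696.

\bibitem{B-G}
Bobkov, S. G.; G\"otze, F. Esscher transform and the central limit theorem.
arXiv preprint (July 2024).

\bibitem{C-C-N}
Chen, H.-B.; Chewi, S.; Niles-Weed, J. Dimension-free log-Sobolev inequalities for mixture
distributions. J. Funct. Anal. 281 (2021), no. 11, 109236.

\bibitem{C-S}
Chewi, S.; Stromme, A. J. The ballistic limit of the log-Sobolev constant equals the
Polyak--\L ojasiewicz constant. arXiv:2411.11415 (2024).

\bibitem{C-W}
Courtade, T. A.; Wang, E. Subadditivity of the log-Sobolev constant on convolutions.
arXiv:2508.19648 (2025).

\bibitem{G}
Gross, L. Logarithmic Sobolev inequalities. Amer. J. Math. 97 (1975), no. 4, 1061--1083.

\bibitem{J}
Johnson, O. Convergence of the Poincar\'e constant.
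Theory Probab. Appl. 48 (2004), no. 3, 535--541.

\bibitem{L-Y}
Lu, S. L.; Yau, H.-T. Spectral gap and logarithmic Sobolev inequality for Kawasaki and
Glauber dynamics. Comm. Math. Phys. 156 (1993), no. 2, 399--433.

\bibitem{M}
Mironov, I. R\'enyi differential privacy. In: 30th IEEE Computer Security Foundations
Symposium (2017), 263--275.

\bibitem{N}
Newman, C. M. Inequalities for Ising models and field theories which obey the Lee--Yang theorem.
Comm. Math. Phys. 41 (1975), 1--9.

\bibitem{O-V}
Otto, F.; Villani, C. Generalization of an inequality by Talagrand and links with the
logarithmic Sobolev inequality. J. Funct. Anal. 173 (2000), no. 2, 361--400.

\bibitem{R}
Rothaus, O. S. Analytic inequalities, isoperimetric inequalities and logarithmic Sobolev
inequalities. J. Funct. Anal. 64 (1985), no. 2, 296--313.

\end{thebibliography}
\end{document}
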